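\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FOp}{\mathrm{FO}^+}
\newcommand{\Z}{\mathbb Z_3}
\newcommand{\Pow}{\mathcal P}

\begin{document}

\title{Positive First-order Logic on Words\\ without Games or Mortality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuperberg proved two theorems on $\FOp$, the negation-free first-order logic of finite words: it misses some monotone FO-definable languages, and $\FOp$-definability of regular languages is undecidable. We give short self-contained proofs of both. Undecidability is obtained from the ordinary halting problem instead of Turing machine mortality, and the analysis of an Ehrenfeucht-Fra\"iss\'e game is replaced by an explicit inductive formula.
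\end{abstract}

\section{Introduction}

A sentence in which a predicate is never negated remains true when this predicate grows. By Lyndon's theorem \cite{Lyn59}, every first-order (FO) sentence with the latter property is equivalent to one of the former kind. This is false on finite structures \cite{AG87,Sto95}. Kuperberg \cite{Kup21} showed that it is false even on finite words, and that no algorithm can tell which regular languages are definable in the negation-free logic $\FOp$.

His counter-example is short. His undecidability proof is much longer, and starts from a difficult theorem of Hooper \cite{Hoo66}, the undecidability of Turing machine mortality. Our aim is to give it an elementary replacement.

\subsection*{Contributions}

We reprove both results (Theorems~\ref{thm:ce} and~\ref{thm:undec}), the second one over a fixed alphabet. Three changes account for the simplification.

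\begin{itemize}
\item \emph{An existential counter-example.} Our language $K$ asks for one factor of a certain shape, where that of \cite{Kup21} constrains the whole word. A shortest such factor is visibly FO-definable, so counter-free automata are not needed. In the reduction, the classification into forbidden factors, anchors and coherent ambiguous factors disappears.
\item \emph{A new copy of the machine at every step.} A long run from an arbitrary starting point then contains a long run from the initial configuration, so the halting problem suffices. Bad superpositions of configurations are simply accepted, which removes the need for a special encoding that prevents them.
\item \emph{An explicit formula.} In the halting case, a three-line induction produces the positive sentence. It replaces the integer game of \cite{Kup21} and the transfer of strategies from that game.
\end{itemize}

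\subsection*{Related works}

\noindent\textbf{Earlier proofs}

Ajtai and Gurevich \cite{AG87} first refuted Lyndon's theorem in the finite, and Stolboushkin \cite{Sto95} did so more simply with a positive version of Ehrenfeucht-Fra\"iss\'e games. The closest work is \cite{Kup21}, extended to graphs in \cite{Kup23}. Iosti, Kuperberg and Moreau \cite{IKM25} refined the counter-example, in particular to a single predicate. We do not revisit these extensions. We know of no earlier proof of undecidability other than the reduction from mortality in \cite{Kup21,Kup23}.
\medskip

\noindent\textbf{Borrowed ideas}

The outline of our argument is Kuperberg's. From \cite{Kup21} we take the three cyclically ordered predicates, the comparison of a sequence with the sequence of its superposed consecutive pairs, the replacement of letters by blocks encoding configurations, and the treatment of unwanted letters of a powerset alphabet. The use of bounded heights, eliminated one at a time by looking at the last occurrence of the largest, also comes from there. Lemma~\ref{lem:del} is the classical halving argument for linear orders \cite{Lib04}, used in game form in \cite{Kup21} and carried out here on formulas.

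\subsection*{Notations and prerequisites}

Positions of a word $u$ are numbered from $0$, and $u[x]$ is the letter at position $x$. We write $[i,j]$ for $\{i,\dots,j\}$, $\Pow(P)$ for the powerset of $P$, and $\Z$ for the integers modulo $3$.

Only two outside facts are used. An FO sentence on words can be effectively converted into an equivalent finite automaton \cite{Buc60}. There is a deterministic Turing machine for which it is undecidable whether it halts on a given input \cite{HU79}.

\section{Positive first-order logic}

\subsection{Syntax and semantics}

A \emph{powerset alphabet} is a set $A=\Pow(P)$, where $P$ is a finite set of \emph{predicates}. For $u,v\in A^*$, we write $u\leq v$ if $|u|=|v|$ and $u[x]\subseteq v[x]$ for all $x$. A language is \emph{monotone} if it is upward closed for $\leq$. These are special cases of the ordered alphabets of \cite{Kup21}, so both theorems carry over to that setting.

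Formulas of $\FOp$ are built with $\wedge,\vee,\exists,\forall$ from the atoms $x<y$, $x\leq y$ and $p(x)$ for $p\in P$. Variables range over positions, and $p(x)$ means that the letter at $x$ contains $p$. The logic FO also allows negation. The negation of an order atom is an order atom, so every FO condition on the order alone can be written in $\FOp$. The \emph{rank} of a formula is its depth of quantifier nesting.

We also use FO on ordinary alphabets $\Sigma$, where $\sigma(x)$ means that the letter at $x$ is $\sigma$.

\subsection{A deletion lemma}

Both of our non-definability proofs rest on the next lemma.

\begin{lemma}\label{lem:del}
Let $u=u_0\cdots u_N$ and $v=v_0\cdots v_{N-1}$, where the factors are words with $u_j\leq v_j$ and $u_{j+1}\leq v_j$ for all $j<N$. If $N\geq 2^{n+1}$, then every $\FOp$ sentence of rank at most $n$ that holds in $u$ holds in $v$.
\end{lemma}

\begin{proof}
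All factors have the same length $\ell$. For $c\in[0,N]$ and a position $y$ of $v$, let $e_c(y)=y$ if $y<c\ell$, and $e_c(y)=y+\ell$ otherwise. Thus $e_c$ enumerates the positions of $u$ outside $u_c$ in increasing order, and $u[e_c(y)]\subseteq v[y]$.

Given valuations $\alpha$ in $u$ and $\beta$ in $v$, say that $c$ \emph{fits} if $\alpha=e_c\circ\beta$. We prove by induction on $\varphi\in\FOp$ that if $\varphi$ has rank at most $k$ and at least $2^{k+1}-1$ indices fit, then $u,\alpha\models\varphi$ implies $v,\beta\models\varphi$. The lemma follows, since all indices fit the empty valuations.

For an atom, one fitting index is enough. The cases of $\wedge$ and $\vee$ are immediate.

For $\exists x.\psi$, let $z$ be a witness in $u$, lying in the factor $u_j$. We have $z=e_c(z-\ell)$ for all $c<j$, and $z=e_c(z)$ for all $c>j$. One of these two groups contains at least $2^k-1$ fitting indices. By induction, $z-\ell$ or $z$ is a witness in $v$.

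For $\forall x.\psi$, let $y$ be any position of $v$. As $e_c(y)\in\{y,y+\ell\}$, at least $2^k$ fitting indices send $y$ to the same position $z$. Since $\psi$ holds in $u$ with $x\mapsto z$, by induction it holds in $v$ with $x\mapsto y$.
\end{proof}

\section{Monotone versus positive}

\subsection{The language $K$}

We begin with the counter-example, which is also the main component of the reduction.

\begin{theorem}[\cite{Kup21}]\label{thm:ce}
Some language over a powerset alphabet is monotone and FO-definable without being $\FOp$-definable.
\end{theorem}

Let $w\in\Pow(\Z)^*$. A \emph{node} of $w$ is a pair $(x,i)$ with $i\in w[x]$. We call $x$ its position and $i$ its \emph{track}. Its \emph{successor} is $(x+1,i+1)$, if this is a node. A \emph{thread} is a sequence of at least two nodes, each the successor of the previous one. The nodes of a thread other than the first and last are \emph{inner}.

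A node $(x,i)$ is a \emph{source} if $i+1\in w[x]$, and a \emph{target} if $i-1\in w[x]$. As there are only three tracks, a node that is not alone at its position is a source or a target.

\begin{definition}
$K$ is the set of words of $\Pow(\Z)^*$ that contain a thread from a source to a target.
\end{definition}

Formulas may quantify over nodes: ``there is a node $(x,i)$'' abbreviates $\exists x.\bigvee_{i\in\Z}(i(x)\wedge\cdots)$. A formula with free node variables stands for a finite family of formulas, one for each choice of tracks. Inequalities between nodes refer to their positions.

\begin{lemma}\label{lem:KFO}
$K$ is monotone and definable in FO.
\end{lemma}

\begin{proof}
Enlarging letters preserves threads, sources and targets, so $K$ is monotone.

In a shortest thread from a source to a target, no inner node is a source or a target, so each is alone at its position. Hence $w\in K$ if and only if there are a source $a$ and a target $b>a$ such that:
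\begin{itemize}
\item all letters strictly between $a$ and $b$ are singletons;
\item in the set formed by $a$, $b$ and the nodes strictly between them, every node but $b$ has its successor in the set.
\end{itemize}
These conditions are first-order.
\end{proof}

\begin{lemma}\label{lem:KnotFOp}
No $\FOp$ sentence defines $K$.
\end{lemma}

\begin{proof}
For $N\geq 2$, reading integers modulo $3$, let
\begin{align*}
U_N&=\{0,1\}\,\{1\}\,\{2\}\cdots\{N-1\}\,\{N-1,N\},\\
V_N&=\{0,1\}\,\{1,2\}\cdots\{N-1,N\}.
\end{align*}
In $U_N$, the nodes $(j,j)$ for $j\in[0,N]$ form a thread from a source to a target, so $U_N\in K$. In $V_N$, the sources are the nodes $(j,j)$ and the targets are the nodes $(j,j+1)$. Track minus position is constant modulo $3$ along a thread, so $V_N\notin K$.

Lemma~\ref{lem:del} applies to these words, with single letters as factors. So an $\FOp$ sentence true in all the $U_N$ is true in some $V_N$.
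\end{proof}

This proves Theorem~\ref{thm:ce}.

\subsection{Consequence for Lyndon's theorem}

As in \cite{Kup21}, take the conjunction of an FO sentence for $K$ with the axioms of linear orders. On finite structures, it is preserved when the three unary predicates grow. Suppose it were equivalent on finite structures to a sentence positive in these predicates. Pushing negations to the atoms would give an $\FOp$ sentence true in every $U_N$ and in no $V_N$, which is impossible. So Lyndon's theorem fails on finite structures.

\section{Undecidability of $\FOp$-definability}

We now come to the main result.

\begin{theorem}\label{thm:undec}
There is a powerset alphabet $A$ for which it is undecidable whether a given regular language $L\subseteq A^*$ is $\FOp$-definable. This holds even for monotone languages given by FO sentences.
\end{theorem}

\subsection{Proof sketch}

From a machine $M$ and an input, we define a relation $R$ between words called rows. A row stores several copies of $M$, and an $R$-step advances all of them and starts a new one. If $M$ runs forever, $R$ has arbitrarily long paths. If $M$ halts, rows have a bounded FO-definable height that decreases along $R$.

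The language $L$ is a version of $K$ in which every node holds a row, and rows sharing a position are related by $R$. A long $R$-path lets us reproduce the words $U_N$ and $V_N$, so that $L$ is not $\FOp$-definable. Bounded heights, on the contrary, let a positive formula follow a thread.

\subsection{The relation $R$}

Fix a deterministic Turing machine $M$ with an undecidable halting problem. It has a one-way infinite tape, a set of states $Q$, and a tape alphabet $\Gamma$ containing the blank $\square$. As usual, a configuration is a word of $\Gamma^*Q\Gamma^*\square^\omega$, with the state written just before the scanned cell. Transitions are rewriting rules $qa\to bq'$ or $cqa\to q'cb$, and $M$ halts when no rule applies. For finite words, $s\vdash s'$ means that one application of a rule turns $s$ into $s'$.

An instance of the halting problem is an input for $M$, which we fix from now on. If $M$ makes at least $t$ steps on it, let $C_t$ be the set of finite words $s$ such that $s\square^\omega$ is the configuration after $t$ steps. This set has the form $c_t\square^*$ for some word $c_t$, so it is FO-definable. If $s\in C_t$ and $s\vdash s'$, then $M$ makes at least $t+1$ steps and $s'\in C_{t+1}$.

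Let $\Sigma=\Gamma\cup Q\cup\{\$\}$. A \emph{row} is a word of $\Sigma^+$, and its \emph{slots} are its maximal non-empty factors without $\$$.

\begin{definition}
For rows $r,r'$, we write $r\mathrel R r'$ if they have the same length, have $\$$ at the same positions, and satisfy:
\begin{enumerate}
\item[(R1)] $s\vdash s'$ for every slot $s$ of $r$ that contains a state, where $s'$ is the corresponding slot of $r'$;
\item[(R2)] some slot of $r'$ belongs to $C_0$.
\end{enumerate}
\end{definition}

We view $R$ as a language over $\Sigma\times\Sigma$. The condition $s\vdash s'$ says that $s$ and $s'$ match a rule on two or three consecutive positions and agree elsewhere. So $R$ is defined by an FO sentence, computable from the input of $M$.

\begin{lemma}\label{lem:R}
\leavevmode
\begin{enumerate}
\item If $M$ does not halt, then for every $N$ there are rows $r_0\mathrel R r_1\mathrel R\cdots\mathrel R r_N$.
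\item If $M$ halts, there are $n\geq1$ and $h:\Sigma^+\to[0,n-1]$ such that each $h^{-1}(k)$ is FO-definable, and $r\mathrel R r'$ implies $h(r)>h(r')$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Padding with blanks, choose $s_0\vdash\cdots\vdash s_N$ of a common length $\ell$, with $s_t\in C_t$. Take
\[r_t=s_t\,\$\,s_{t-1}\,\$\cdots\$\,s_0\,(\$\,\square^\ell)^{N-t}.\]

2) Suppose $M$ halts after $T$ steps. Let $g(r)$ be the largest $k\in[0,T+1]$ such that each of $C_0,\dots,C_{k-1}$ contains a slot of $r$. The condition $g(r)=k$ is first-order.

Let $r\mathrel R r'$ and $k=g(r)$. By (R1), the slots of $r$ in $C_0,\dots,C_{k-1}$ all make a step. Hence $k\leq T$, and $r'$ has slots in $C_1,\dots,C_k$. By (R2) it also has one in $C_0$, so $g(r')>k$. Take $h=T+1-g$ and $n=T+2$.
\end{proof}

\subsection{The language $L$}

Let $P=(\Z\times\Sigma)\cup\{\#\}$ and $A=\Pow(P)$. This alphabet does not depend on the input of $M$. A letter is \emph{overfull} if it contains $\#$ and another predicate, or if it contains $(i,\sigma)$ and $(i,\tau)$ with $\sigma\neq\tau$. A word is \emph{clean} if none of its letters is empty or overfull.

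The \emph{blocks} of a clean word are its maximal non-empty factors without the letter $\{\#\}$. A block $B$ \emph{carries} the row $r$ on track $i$ if $|B|=|r|$ and $(i,r[x])\in B[x]$ for all $x$. It carries at most one row on each track. It is \emph{faulty} if, for some $i$, it carries rows $r$ on track $i$ and $r'$ on track $i+1$ with $(r,r')\notin R$.

For a clean word $w$, let $\pi(w)\in\Pow(\Z)^*$ be the word with one letter for each block, namely the set of tracks on which this block carries a row.

\begin{definition}
$L$ consists of the words that have an overfull letter, together with the clean words $w$ that have a faulty block or satisfy $\pi(w)\in K$.
\end{definition}

\begin{lemma}\label{lem:blocks}
On clean words, $\FOp$ can express that:
\begin{enumerate}
\item $x$ is (or is not) the first position of a block;
\item the block starting at $x$ carries on track $i$ a row of $X$, for any given FO-definable $X\subseteq\Sigma^+$;
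\item the block starting at $x$ is faulty.
\end{enumerate}
\end{lemma}

\begin{proof}
On clean words, $\neg\#(z)$ is equivalent to $\bigvee_{i,\sigma}(i,\sigma)(z)$. So every FO condition involving only the order and $\#$ can be written in $\FOp$. This gives 1), and allows us to restrict quantifiers to the block starting at $x$.

For 2), first require $\bigvee_\sigma(i,\sigma)(z)$ at every position $z$ of the block. Then take a sentence for $X$, push negations to the atoms, and restrict its quantifiers to the block. Replace $\sigma(z)$ by $(i,\sigma)(z)$, and $\neg\sigma(z)$ by $\bigvee_{\tau\neq\sigma}(i,\tau)(z)$.

For 3), do the same on the two tracks $i,i+1$ with a sentence for the complement of $R$, and take the disjunction over $i$.
\end{proof}

Being overfull and being non-empty are positive properties of a letter. Consider the sentence
\begin{equation}\label{eq:L}
\begin{split}
&(\exists x.\,\mathit{overfull}(x))\ \vee\\
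&\quad\big((\forall x.\,\mathit{nonempty}(x))\wedge((\exists x.\,\mathit{faulty}(x))\vee\Phi)\big).
\end{split}
\end{equation}
It defines $L$ provided that $\Phi$ expresses $\pi(w)\in K$ on clean words $w$ without faulty blocks. It is in $\FOp$ if $\Phi$ is.

\begin{lemma}\label{lem:LFO}
$L$ is monotone, and is defined by an FO sentence computable from the input of $M$.
\end{lemma}

\begin{proof}
To obtain $\Phi$, take the sentence of Lemma~\ref{lem:KFO} and restrict its quantifiers to first positions of blocks. Replace each atom $i(x)$ by the formula of Lemma~\ref{lem:blocks}(2) for $X=\Sigma^+$.

Now let $w\in L$ and $w\leq w'$. If $w'$ has an overfull letter, it is in $L$. Otherwise both words are clean and have $\#$ at the same positions, and rows carried in $w$ are still carried in $w'$. So faulty blocks remain faulty and $\pi(w)\leq\pi(w')$, which gives $w'\in L$.
\end{proof}

In particular, an automaton for $L$ is computable. It remains to show that $L$ is $\FOp$-definable exactly when $M$ halts.

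\subsection{$M$ does not halt $\implies$ $L$ is not $\FOp$-definable}

Let $N\geq2$, and take $r_0,\dots,r_N$ from Lemma~\ref{lem:R}(1). Let $B_j$ be the block whose letter at position $x$ is $\{(j\bmod 3,\,r_j[x])\}$, and let $D_j$ be the letterwise union of $B_j$ and $B_{j+1}$. Put
\begin{align*}
v_j&=D_j\{\#\}\quad(0\leq j<N), & u_0&=v_0,\\
u_j&=B_j\{\#\}\quad(0<j<N), & u_N&=v_{N-1}.
\end{align*}
The words $u=u_0\cdots u_N$ and $v=v_0\cdots v_{N-1}$ are clean. They have no faulty block, because $r_j\mathrel R r_{j+1}$. Moreover $\pi(u)=U_N$ and $\pi(v)=V_N$, so $u\in L$ and $v\notin L$. Since $u_j\leq v_j$ and $u_{j+1}\leq v_j$, and $N$ is arbitrary, Lemma~\ref{lem:del} rules out an $\FOp$ sentence for $L$.

\subsection{$M$ halts $\implies$ $L$ is $\FOp$-definable}

An \emph{$n$-grading} of a word of $\Pow(\Z)^*$ gives each node a \emph{height} in $[0,n-1]$, in such a way that $h(x,i)>h(x,i+1)$ whenever $(x,i)$ and $(x,i+1)$ are both nodes. We describe a graded word by predicates $H_{i,k}(x)$, meaning that $(x,i)$ is a node of height $k$.

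\begin{lemma}\label{lem:graded}
For every $n\geq1$, there is an $\FOp$ sentence $\Theta_n$ over the predicates $H_{i,k}$ that holds in an $n$-graded word if and only if the underlying word is in $K$.
\end{lemma}

The proof is given in Section~\ref{sec:graded}. We first finish the reduction.

Take $n$ and $h$ from Lemma~\ref{lem:R}(2), and let $w$ be a clean word without faulty blocks. Each node of $\pi(w)$ corresponds to a row $r$ carried by a block of $w$, and we give it the height $h(r)$. Rows on tracks $i$ and $i+1$ of one block are related by $R$, so this is an $n$-grading.

In $\Theta_n$, restrict quantifiers to first positions of blocks, and replace $H_{i,k}(x)$ by the formula of Lemma~\ref{lem:blocks}(2) for $X=h^{-1}(k)$. We obtain an $\FOp$ sentence $\Phi$ that holds in $w$ if and only if $\pi(w)\in K$. Then (\ref{eq:L}) is an $\FOp$ definition of $L$.

Theorem~\ref{thm:undec} now depends only on Lemma~\ref{lem:graded}.

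\subsection{Following a thread without negation}\label{sec:graded}

\begin{proof}[Proof of Lemma~\ref{lem:graded}]
Being a node, a source or a target, and having height $k$ or at most $k$, are all positive conditions in the predicates $H_{i,k}$. For nodes $a<b$, define the following $\FOp$ formulas, where $c,d$ range over nodes and $z$ over positions:
\begin{align*}
\varphi_0(a,b):={}& b\text{ is the successor of }a,\\[2pt]
\psi_k(a,b):={}& \varphi_k(a,b)\ \vee\\
&\exists d\,\big(a<d<b\wedge h(d)=k\wedge\varphi_k(d,b)\big),\\[2pt]
\varphi_{k+1}(a,b):={}& \psi_k(a,b)\ \wedge\ \forall z\,\big(a<z<b\Rightarrow\\
&\quad\exists c\text{ at }z\,(h(c)\leq k\wedge\psi_k(a,c))\big).
\end{align*}
The implication is allowed, since its premise only involves the order.

Write $a\to_k b$ if there is a thread from $a$ to $b$ whose inner nodes all have height less than $k$. Call a node \emph{safe} if no thread leads from it to a target. A node reached by a thread from a safe node is safe, and is not a target. We claim that for all nodes $a<b$:
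\begin{enumerate}
\item[(i)] if $a\to_k b$, then $\varphi_k(a,b)$ holds;
\item[(ii)] if $a$ is safe and $\varphi_k(a,b)$ holds, then $a\to_k b$.
\end{enumerate}
For $k=0$ both are clear, as $a\to_0b$ means that $b$ is the successor of $a$. Assume them for $k$.

\smallskip
\emph{Proof of (i) for $k+1$.} Take a thread witnessing $a\to_{k+1}b$, and any node $c\neq a$ on it. If the thread has no node of height $k$ strictly between $a$ and $c$, then $a\to_k c$. Otherwise $d\to_k c$ for the last such node $d$. In both cases $\psi_k(a,c)$ holds, by (i) for $k$. Inner nodes of the thread have height at most $k$, so $\varphi_{k+1}(a,b)$ holds.

\smallskip
\emph{Proof of (ii) for $k+1$.} Let $a$ be safe, and assume $\varphi_{k+1}(a,b)$. For each position $z$ with $a<z\leq b$, the formula provides a node $c_z$ at $z$ satisfying $\psi_k(a,c_z)$. The last of these nodes is $b$, and the others have height at most $k$. We show $a\to_{k+1}c_z$ by induction on $z$.

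If $\varphi_k(a,c_z)$ holds, this follows from (ii) for $k$. Otherwise there is a node $d$ of height $k$, at a position $y$ with $a<y<z$, such that $\varphi_k(d,c_z)$ holds. By induction $a\to_{k+1}c_y$, so the node $c_y=(y,i)$ is safe and is not a target. Hence the only other possible node at position $y$ is $(y,i+1)$, whose height would be less than $h(c_y)\leq k$. Therefore $d=c_y$. Now (ii) for $k$ gives $d\to_k c_z$, and joining the two threads at $d$ gives $a\to_{k+1}c_z$. This proves the claim.

\smallskip
Let $\Theta_n$ state that there are a source $a$ and a target $b>a$ with $\varphi_n(a,b)$. If the word is in $K$, then $\Theta_n$ holds by (i), because all heights are less than $n$. If the word is not in $K$, then every source is safe, and $\Theta_n$ fails by (ii).
\end{proof}

\subsection*{Conclusion}

Both theorems come from the single language $K$. A positive formula cannot follow its threads in general (Lemma~\ref{lem:del}), but it can when nodes sharing a position are ordered by bounded heights (Lemma~\ref{lem:graded}). The machine only determines which of the two situations occurs, and it enters only through the FO-definability of $R$ and Lemma~\ref{lem:R}. This separation may make the argument easier to adapt to other negation-free logics.

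\begin{thebibliography}{IKM25}

\bibitem[AG87]{AG87}
M.~Ajtai and Y.~Gurevich.
Monotone versus positive.
\emph{Journal of the ACM}, 34(4):1004--1015, 1987.

\bibitem[B\"uc60]{Buc60}
J.~R. B\"uchi.
Weak second-order arithmetic and finite automata.
\emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik}, 6:66--92, 1960.

\bibitem[Hoo66]{Hoo66}
P.~K. Hooper.
The undecidability of the Turing machine immortality problem.
\emph{Journal of Symbolic Logic}, 31(2):219--234, 1966.

\bibitem[HU79]{HU79}
J.~E. Hopcroft and J.~D. Ullman.
\emph{Introduction to Automata Theory, Languages, and Computation}.
Addison-Wesley, 1979.

\bibitem[IKM25]{IKM25}
S.~Iosti, D.~Kuperberg, and Q.~Moreau.
Positive and monotone fragments of FO and LTL.
In \emph{ICALP 2025}, LIPIcs 334, article 162, 2025.

\bibitem[Kup21]{Kup21}
D.~Kuperberg.
Positive first-order logic on words.
In \emph{LICS 2021}. arXiv:2101.01968.

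\bibitem[Kup23]{Kup23}
D.~Kuperberg.
Positive first-order logic on words and graphs.
\emph{Logical Methods in Computer Science}, 19(3):7:1--7:35, 2023.

\bibitem[Lib04]{Lib04}
L.~Libkin.
\emph{Elements of Finite Model Theory}.
Springer, 2004.

\bibitem[Lyn59]{Lyn59}
R.~C. Lyndon.
Properties preserved under homomorphism.
\emph{Pacific Journal of Mathematics}, 9(1):143--154, 1959.

\bibitem[Sto95]{Sto95}
A.~P. Stolboushkin.
Finitely monotone properties.
In \emph{LICS 1995}, pages 324--330.

\end{thebibliography}

\end{document}
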